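# A Sharp Enomoto Theorem and an Integral Test for Reconstructing Predictive States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The predictive state of a real-valued process is naturally approximated by conditioning on all pasts whose last $n$ values lie within $\delta$ of the observed ones. Loomis and Crutchfield stated that these approximations converge whenever $n\to\infty$ and $\delta\to0$. We show that every such schedule fails for some mixing process, and we determine what is true instead. For observations in $\mathbb R^d$, any process, and any monotone depth $n(\delta)\to\infty$, convergence holds almost surely outside a set of widths that has finite measure under $2^{-dn(\delta)}\,d\delta/\delta$. This weight is optimal. Consequently, some average over widths recovers the predictive states of all stationary ergodic processes if and only if $\int_0 2^{-dn(\delta)}\,d\delta/\delta=\infty$. The main tool is a maximal inequality for arbitrary measures whose constant does not depend on the dimension.

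## I. Introduction

To forecast a system from data, an observer looks for earlier occasions that resemble the present and records what happened next. Computational mechanics gives this procedure a target: the *predictive state*, or distribution of the future given the entire past [1]. Predictive states now support inference methods for continuous observations based on kernels [2] and on recurrent networks [3].

For discrete observations, resemblance means agreement of finite words, and martingale convergence shows that longer words give the right answer. For real observations one can restore this structure by fixing nested partitions in advance. Estimators of that kind are known to be consistent for all stationary ergodic processes [4, 5]. The more direct notion of resemblance is a window centered on the observed past. Such windows overlap, and martingale theory does not cover them.

Loomis and Crutchfield [6] based their theory of continuous predictive states on centered windows. Their primary result, the Generalized Enomoto's Theorem, asserts that these windows differentiate every measure on sequence space, however the depth grows and the width shrinks. That assertion is false, even for mixing processes and in the weak topology. This leaves open whether centered windows can recover predictive states without knowledge of the process.

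We answer this question. For every process, the widths at which a centered window gives a wrong prediction are rare, and we find exactly how rare. This yields a necessary and sufficient condition for averaging over widths to succeed. Each additional real coordinate in the window doubles the number of octaves of width that must be averaged, so the admissible depth grows only like $\log\log(1/\delta)$. The positive results extend to the kernel norms of Ref. [6], to continuous time, and to estimates formed from samples. We close with the processes that make the bounds sharp.

## II. Assumptions and preliminaries

### A. Stochastic processes

Observations lie in a compact set $\mathcal X\subseteq[0,1]^d$, with the maximum norm $\|\cdot\|_\infty$. All negative results take $\mathcal X=[0,1]^d$. A *process* is a Borel probability measure $\mu$ on $\mathcal X^{\mathbb Z}$. Stationarity and ergodicity are assumed only where stated.

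A *past* is a sequence $x=(x_0,x_{-1},\dots)\in\mathcal X^{\mathbb N}$, and $\overleftarrow\mu$ is the law of the past. The *predictive state* $\epsilon[x]$ is the regular conditional law of the future given $x$.

Write $\alpha(g)=\int g\,d\alpha$. Fix a sequence $(g_q)$ dense in the unit ball of $C(\mathcal X^{\mathbb N})$ and put
$$\|\alpha\|_*:=\sum_{q\ge1}2^{-q}|\alpha(g_q)| .$$
This norm metrizes convergence in distribution of probability measures and embeds them linearly in $\ell^1$. The total mass of a positive measure $\nu$ is $\|\nu\|$. The letter $C$ denotes absolute constants.

### B. Windows and widths

The *window* of depth $n$ and width $\delta$ is
$$V_{n,\delta}(x):=\{y:\rho_n(x,y)<\delta\},\qquad \rho_n(x,y):=\max_{0\le u<n}\|x_{-u}-y_{-u}\|_\infty .$$
It is a cube in $N=dn$ real coordinates. For $x$ in the support of $\overleftarrow\mu$, conditioning on the window gives the prediction
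$$\eta_{n,\delta}[x]:=\frac{1}{\overleftarrow\mu(V_{n,\delta}(x))}\int_{V_{n,\delta}(x)}\epsilon[y]\,d\overleftarrow\mu(y).$$

Put $r_j=2^{-j}$. The $j$th *octave* is $I_j=(r_j/2,r_j]$, for $j\ge0$. Sets of widths are measured logarithmically:
$$|A|:=\frac1{\ln2}\int_A\frac{d\delta}{\delta}.$$
Thus $|I_j|=1$, and
$$|A|\le 3\,\mathrm{Leb}(A)/r_j\qquad\text{for }A\subseteq I_j. \tag{1}$$

A *depth rule* is a nondecreasing sequence of positive integers $n_j\to\infty$. We set $n(\delta)=n_j$ on $I_j$ and $N_j=dn_j$. The rule defines a measure on widths:
$$w(A):=\sum_{j\ge0}2^{-dn_j}\,|A\cap I_j| .$$

## III. Predictive states

### A. Continuous observations: Overview

Differentiation on sequence spaces goes back to Jessen [7], Dieudonné [8] and Enomoto [9], who studied Lebesgue measure on infinite products. Preiss [10] showed that the balls of a complete separable metric space differentiate every finite measure only under a countable-dimensionality condition. Failure of differentiation in turn obstructs local learning rules [11, 12]. Recent work characterizes the Gaussian measures on Hilbert space for which differentiation holds [13, 14]. Those results restrict either the space or the measure. Ours holds for every measure on sequence space and instead discards a small set of widths.

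**Theorem 1 (Sharp Enomoto theorem).** *Fix a depth rule. Let $\mu$ be any Borel probability measure on $\mathcal X^{\mathbb N}$, and let $f$ be a $\mu$-integrable function with values in a separable Banach space. For $\mu$-almost every $x$ there is a Borel set $E_x\subseteq(0,1]$ with $w(E_x)<\infty$ such that*
$$\lim_{\substack{\delta\to0\\ \delta\notin E_x}}\ \frac{1}{\mu(V_{n(\delta),\delta}(x))}\int_{V_{n(\delta),\delta}(x)}\|f(y)-f(x)\|\,d\mu(y)=0 .$$

The statement has content when $w((0,1])=\infty$. We will see that in the opposite case no average over widths works for all processes. Taking $f=\epsilon$ gives the result for prediction.

**Corollary 1.** *For every process and $\overleftarrow\mu$-almost every past $x$, we have $\eta_{n(\delta),\delta}[x]\to\epsilon[x]$ in distribution as $\delta\to0$ outside a set of finite $w$-measure.*

A finite configuration explains the weight. Place equal masses at the center and at the $2^N$ corners of a cube of half-side $s$. For $s<\delta\le2s$, the window at a corner contains only that corner and the center. So a fraction of about $2^{-N}$ of the mass corrupts the prediction at nearly every point for a whole octave. Similar configurations underlie Preiss's counterexample, as presented in Ref. [12], and the lower bounds of Ref. [15].

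Theorem 1 says that an octave cannot be corrupted more cheaply. The next theorem says that a stationary process can pay this price at any summable collection of well-separated scales.

**Theorem 2 (False alarms).** *Let $0<t_1\le1/64$ and $0<t_{i+1}\le t_i/32$. Let $m_i$ be positive integers with $P:=\sum_i2^{-dm_i}<\infty$. There are a stationary mixing process on $[0,1]^d$, a continuous $[0,1]$-valued function $g$ of the next observation, and sets $G_i$ of pasts with $\overleftarrow\mu(G_i)\ge1-2m_i2^{-dm_i}$, such that:*

1. $\int\epsilon[x](g)\,d\overleftarrow\mu(x)\le P$.
2. $\eta_{n,\delta}[x](g)\ge1/3$ *whenever $x\in G_i$, $n\ge m_i$ and $\delta\in[\tfrac23t_i,t_i]$.*
3. *If $\delta_i\in[3t_{i+1},t_i/3]$ and the depths $n'_i$ increase to infinity, then $\eta_{n'_i,\delta_i}[x](g)\to\epsilon[x](g)$ almost surely.*

Note that $\overleftarrow\mu(G_i)\to1$, because $P<\infty$ forces $m_i\to\infty$. Section V proves Theorem 2 and derives two consequences: no fixed schedule works, and the weight $w$ is optimal.

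The proof of Theorem 1 has three stages. We first match the mass that could cause an error with nearby mass that dilutes it. We then count the bad widths in a short range of octaves, which is where the sharp factor $2^N$ is obtained. Finally we join the short ranges. In the next three subsections, $\mu,\nu,\sigma$ are arbitrary finite Borel measures on $\mathcal X^{\mathbb N}$.

### B. An allocation principle

We need two classical facts about cubes; see Refs. [15, 16] for general versions. We include the proofs because the constants matter.

**Lemma 1.** *Fix a depth $n$, and write $N=dn$ and $V_\delta=V_{n,\delta}$. For every $r>0$,*
$$\int\frac{\sigma(V_r(x))}{\mu(V_{r/2}(x))}\,d\mu(x)\le4^N\|\sigma\|, \tag{2}$$
*and*
$$\mu\{x:\ \sigma(V_\delta(x))>\mu(V_\delta(x))\text{ for some }\delta>0\}\le2^N\|\sigma\|. \tag{3}$$

*Proof.* For fixed $y$, split $V_r(y)$ into $4^N$ half-open cubes of side $r/2$. Each cube lies in $V_{r/2}(x)$ for every $x$ in it. Hence $\int_{V_r(y)}d\mu(x)/\mu(V_{r/2}(x))\le4^N$. Integrating against $\sigma$ gives Eq. (2).

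Window masses are left-continuous in $\delta$, so in Eq. (3) rational widths suffice. By monotone convergence we may take finitely many. Go through them in decreasing order. At each width, keep choosing windows that satisfy the inequality and whose centers are not yet covered. This terminates by compactness, and the chosen windows cover the set in question.

Suppose two chosen windows contain $y$ and their centers $x,x'$ lie in the same closed orthant at $y$. Then $\rho_n(x,x')\le\max\{\rho_n(x,y),\rho_n(x',y)\}$, so the later center lies in the earlier window. This is impossible. The overlap is therefore at most $2^N$, and summing $\mu(V)<\sigma(V)$ over the chosen windows proves Eq. (3). ∎

The next construction is a scale-by-scale form of the stable allocation of Hoffman, Holroyd and Peres [17]. It plays the role of a Calderón–Zygmund decomposition, with no dependence on dimension.

**Lemma 2 (Allocation).** *Let $a>0$, and let $n_{j_0}\le\dots\le n_K$ be depths. There are measures $\nu_k,\mu_k$ for $j_0\le k\le K$, and a measure $\mu_*$, with*
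$$\sum_k\nu_k\le\nu,\qquad \mu=\mu_*+\sum_k\mu_k,\qquad\|\mu_k\|=a\|\nu_k\|,$$
*that have the following properties for $j_0\le j\le K$.*

*(i) For every $k\ge j$, every $x$ and every $\delta>0$,*
$$a\,\nu_k(V_{n_j,\delta}(x))\le\mu_k(V_{n_j,\delta+r_k}(x)).$$

*(ii) For $x\in\operatorname{supp}\mu_*$ and $\delta\le r_j$,*
$$\nu(V_{n_j,\delta}(x))=\sum_{k\ge j}\nu_k(V_{n_j,\delta}(x)).$$

*Proof.* We remove mass from $\nu$ and $\mu$ in stages $k=K,K-1,\dots,j_0$. Fix a countable base of the topology. At stage $k$, enumerate the pairs $(U,U')$ of basic open sets such that $\rho_{n_k}<r_k$ on $U\times U'$, and treat them in turn.

Let $\nu',\mu'$ be the current remainders. If $\nu'(U)\mu'(U')=0$, do nothing. Otherwise remove the pieces $\alpha\nu'|_U$ and $\beta\mu'|_{U'}$, where
$$a\alpha\,\nu'(U)=\beta\,\mu'(U'),\qquad\max\{\alpha,\beta\}=1.$$
Afterwards, one of the two sets carries no remaining mass. Let $\nu_k,\mu_k$ be the sums of the pieces removed at stage $k$, and let $\mu_*$ be the final remainder of $\mu$.

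If $U$ meets $V_{n_j,\delta}(x)$ and $j\le k$, then $U'\subseteq V_{n_j,\delta+r_k}(x)$, since $\rho_{n_j}\le\rho_{n_k}$. Summing over such pieces proves (i).

For (ii), let $x\in\operatorname{supp}\mu_*$ and $y\in V_{n_j,r_j}(x)$. Some pair of stage $j$ has $y\in U$ and $x\in U'$. Since $\mu_*(U')>0$, no mass of $\nu$ remains in $U$ after that stage. Countably many such sets $U$ cover $V_{n_j,r_j}(x)$, which proves (ii). ∎

### C. Counting bad widths

Equation (3) allows a set of measure $2^N\|\sigma\|$ to be bad in each octave. We now show that $2N$ consecutive octaves together cost no more, up to a constant, than one.

**Proposition 1 (Short ranges).** *Fix a depth $n$, with $N=dn$ and $V_\delta=V_{n,\delta}$. If $\mathcal I$ is a union of at most $2N$ consecutive octaves, then*
$$\int\bigl|\{\delta\in\mathcal I:\ \sigma(V_\delta(x))>\mu(V_\delta(x))\}\bigr|\,d\mu(x)\le C\,2^N\|\sigma\| .$$

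The idea is to allocate exponentially more mass than dilution requires. A window can then be bad only if a slight widening multiplies its mass by $2^{N/2}$. Equation (2) limits how often that can happen.

*Proof.* Put $R=2^{N/2}$ and $a=6N^2R$. Apply Lemma 2 to $\sigma$ and $\mu$, at constant depth, over the octaves of $\mathcal I$. The allocated part $\mu-\mu_*$ contributes at most
$$2Na\|\sigma\|=12N^32^{N/2}\|\sigma\|\le C2^N\|\sigma\|$$
to the integral.

Now take $x\in\operatorname{supp}\mu_*$, and omit $x$ from the notation for windows. Put $c_s=1/[(s+1)(s+2)]$. Then $\sum_{s\ge0}c_s=1$, and $ac_s\ge R$ for $0\le s<2N$. By Lemma 2(ii), each bad width in $I_j$ belongs, for some $k\ge j$, to
$$E_{jk}(x):=\{\delta\in I_j:\ \sigma_k(V_\delta)>c_{k-j}\,\mu(V_\delta)\}.$$

Fix $j,k$ and let $s=k-j$. By Lemma 2(i), every $\delta\in E_{jk}(x)$ satisfies
$$\mu(V_{\delta+r_k})\ge a\,\sigma_k(V_\delta)\ge R\,\mu(V_\delta). \tag{4}$$

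Suppose $E_{jk}(x)$ is nonempty. Choose a largest possible family $\delta_1<\dots<\delta_m$ in it with gaps at least $r_k$. Every point of $E_{jk}(x)$ is within $r_k$ of the family, so Eq. (1) gives
$$|E_{jk}(x)|\le6m\,2^{-s}.$$
Iterating Eq. (4) gives $\mu(V_{\delta_m})\ge R^{m-1}\mu(V_{\delta_1})$. Since $\delta_m\in E_{jk}(x)$, it follows that
$$Q(x):=\frac{\sigma_k(V_{r_j})}{c_s\,\mu(V_{r_j/2})}\ge R^{m-1}.$$
Using $R^2=2^N$ and $1/\ln R<3$, we obtain
$$m\le3+\log_R\bigl(2^{-N}Q(x)\bigr)\le3+3\cdot2^{-N}Q(x).$$

By Eq. (3), the set of $x$ for which $E_{jk}(x)$ is nonempty has $\mu$-measure at most $2^N\|\sigma_k\|/c_s$. By Eq. (2), $\int Q\,d\mu\le4^N\|\sigma_k\|/c_s$. Hence
$$\int|E_{jk}(x)|\,d\mu_*(x)\le36\cdot2^N\,2^{-s}(s+1)(s+2)\,\|\sigma_k\| .$$
Since $\sum_{s\ge0}2^{-s}(s+1)(s+2)=16$, the sum over $j$ and $k$ is at most $576\cdot2^N\|\sigma\|$. ∎

To pass to all octaves, we let the depth vary. Call $j$ *settled* if $n_{j+2N_j}=n_j$. For each value $N$, at most $2N$ indices with $N_j=N$ are unsettled. Therefore
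$$\sum_{j\text{ unsettled}}2^{-N_j}\le\sum_{N\ge1}2N2^{-N}=4. \tag{5}$$
At constant depth, every index is settled.

**Proposition 2 (Maximal inequality).** *Let $(n_j)$ be any nondecreasing sequence of depths, possibly constant. For $\lambda>0$ put*
$$B_j(x):=\{\delta\in I_j:\ \nu(V_{n_j,\delta}(x))>\lambda\,\mu(V_{n_j,\delta}(x))\}.$$
*Then*
$$\int\min\Bigl\{1,\sum_{j\text{ settled}}2^{-N_j}|B_j(x)|\Bigr\}\,d\mu(x)\le\frac{C\|\nu\|}{\lambda}. \tag{6}$$
*The constant does not depend on $d$, on the depths, or on the measures.*

At constant depth, Eq. (6) says that the set of points with more than $2^N$ bad octaves obeys a dimension-free weak-type bound. By contrast, the factor $2^N$ in Eq. (3) cannot be improved [15]. Part of the proof controls thin boundary shells across many scales, a device that also appears in Hochman's ratio ergodic theorem [18].

*Proof.* Rescale $\nu$ so that $\lambda=1$. By monotone convergence we may restrict the sum to $j\le K$. Apply Lemma 2 over $0\le k\le K$ with $a=3$, and set $\nu_k=0$ for $k>K$. The measure $\mu-\mu_*$ contributes at most $3\|\nu\|$ to Eq. (6).

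Let $x\in\operatorname{supp}\mu_*$ and $\delta\in I_j$, and write $V_\delta=V_{n_j,\delta}(x)$. Define
$$\sigma_j:=\sum_{j\le k<j+2N_j}\nu_k,\qquad S_j(x,\delta):=\sum_{k\ge j+2N_j}\nu_k(V_\delta\setminus V_{\delta-r_k}).$$
In the second sum $r_k<\delta$, and Lemma 2(i) gives $\nu_k(V_{\delta-r_k})\le\frac13\mu_k(V_\delta)$. With Lemma 2(ii), this yields
$$\nu(V_\delta)\le\tfrac13\mu(V_\delta)+\sigma_j(V_\delta)+S_j(x,\delta).$$
So at each $\delta\in B_j(x)$, one of the last two terms exceeds $\frac13\mu(V_\delta)$. We bound the two cases separately.

*The shell term.* A point $y$ lies in $V_\delta\setminus V_{\delta-r_k}$ exactly when
$$\rho_{n_j}(x,y)<\delta\le\rho_{n_j}(x,y)+r_k.$$
These widths occupy logarithmic measure at most $3\cdot2^{j-k}$ in $I_j$, and none unless $y\in V_{r_j}$. Markov's inequality in $\delta$, the bound $\mu(V_\delta)\ge\mu(V_{r_j/2})$, and Eq. (2) give
$$2^{-N_j}\int\bigl|\{\delta\in I_j:S_j>\tfrac13\mu(V_\delta)\}\bigr|\,d\mu\ \le\ 9\sum_{k\ge j+2N_j}2^{N_j+j-k}\|\nu_k\| .$$
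Here $N_j\le(k-j)/2$, so the coefficient of $\|\nu_k\|$ is at most $9\cdot2^{-(k-j)/2}$. The sum over $j$ is at most $C\|\nu\|$.

*The term $\sigma_j$.* The settled indices with a given value $N_j=N$ form an interval of integers. Cut it into consecutive groups of $2N$ indices, the last group possibly shorter. For a group $\Gamma$ beginning at $j_0$, let $\sigma_\Gamma$ be the sum of the $\nu_k$ with $j_0\le k<j_0+4N$ and $N_k=N$.

Because each $j\in\Gamma$ is settled, $\sigma_j\le\sigma_\Gamma$. Proposition 1, applied to $3\sigma_\Gamma$, gives
$$\sum_{j\in\Gamma}2^{-N}\int\bigl|\{\delta\in I_j:\sigma_j(V_\delta)>\tfrac13\mu(V_\delta)\}\bigr|\,d\mu\le C\|\sigma_\Gamma\| .$$
Each $\nu_k$ occurs in at most two of the measures $\sigma_\Gamma$. The sum over all groups is therefore at most $C\|\nu\|$. ∎

### D. Enomoto's theorem and extensions

*Proof of Theorem 1.* Let $\Omega_{n,\delta}(x)$ be the average of $\|f-f(x)\|$ over $V_{n,\delta}(x)$. Continuous functions are dense among the integrable ones. Choose a continuous $h$ and put $d\nu=\|f-h\|\,d\mu$. With $V=V_{n,\delta}(x)$,
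$$\Omega_{n,\delta}(x)\le\frac{\nu(V)}{\mu(V)}+\sup_{y\in V}\|h(y)-h(x)\|+\|h(x)-f(x)\| . \tag{7}$$
By compactness, the middle term tends to zero uniformly in $x$ as $n\to\infty$ and $\delta\to0$.

Fix $\lambda>0$. Suppose that $\|h(x)-f(x)\|\le\lambda$ and that $\{\delta:\Omega_{n(\delta),\delta}(x)>3\lambda\}$ has infinite $w$-measure. By Eqs. (5) and (7), the sum in Eq. (6) is then infinite at $x$. Proposition 2 and Markov's inequality give
$$\mu\bigl\{x:\ w\{\delta:\Omega_{n(\delta),\delta}(x)>3\lambda\}=\infty\bigr\}\le(C+1)\|\nu\|/\lambda .$$
Since $\|\nu\|$ can be made arbitrarily small, this set is null.

Thus, for almost every $x$, each set $E^q=\{\delta:\Omega_{n(\delta),\delta}(x)>1/q\}$ has finite $w$-measure. Choose $\delta_q>0$ with $w(E^q\cap(0,\delta_q])\le2^{-q}$. Then $E_x=\bigcup_q\bigl(E^q\cap(0,\delta_q]\bigr)$ has the required properties. ∎

Corollary 1 extends in three directions.

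*Kernel norms.* The norms $\|\cdot\|_{\beta,\gamma}$ of Ref. [6] metrize the same topology as $\|\cdot\|_*$ on the compact set of probability measures. The two are thus uniformly equivalent there, and our convergence statements hold in either.

*Total variation.* Suppose the joint law of past and future is absolutely continuous with respect to the product of its marginals. This holds whenever their mutual information is finite. Let $f(x)$ be the density of $\epsilon[x]$ with respect to the law of the future, viewed as an element of $L^1$. Theorem 1 then gives Corollary 1 in total variation.

*Continuous time.* Theorem 1 uses no time structure. Let pasts range over a standard Borel space, and let $\phi_1,\phi_2,\dots$ be $[0,1]$-valued Borel functions that separate them. For continuous real paths, one can take the values at the nonpositive rational times, mapped homeomorphically into $(0,1)$. Let futures range over a Polish space, and choose the $g_q$ to be a convergence-determining family of continuous functions bounded by one. Applying Theorem 1 to the law of $(\phi_1,\phi_2,\dots)$ gives Corollary 1, with $d=1$, for windows in the first $n$ features. This provides a form of the continuous-time extension proposed in Ref. [6].

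## IV. Averaged predictive states

The set $E_x$ depends on the process and on the past, so an observer cannot avoid it by design. The observer can, however, spread the width over so many octaves that $E_x$ becomes negligible. Logarithmic averaging over scales was used by Bedford and Fisher [19] to define densities of fractal sets. Here we determine exactly how much averaging prediction requires.

### A. Which averages converge

An *averaging scheme* is a sequence $(\pi_k)$ of probability measures on $(0,1]$ such that $\pi_k([\delta,1])\to0$ for every $\delta>0$. It is *spread* if there is a constant $M$ with
$$\pi_k(A)\le M|A|\,\pi_k(I_j)$$
for all $k$, all $j$ and all Borel $A\subseteq I_j$. Given a depth rule, the scheme produces the predictions
$$\bar\eta_k[x]:=\int\eta_{n(\delta),\delta}[x]\,d\pi_k(\delta).$$
Call the scheme *universal* if $\|\bar\eta_k[x]-\epsilon[x]\|_*\to0$ in $\overleftarrow\mu$-probability for every stationary ergodic process on $[0,1]^d$.

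**Theorem 3.** *Every universal scheme satisfies*
$$\pi_k\Bigl(\bigcup_{j\in J}I_j\Bigr)\to0\quad\text{whenever}\quad\sum_{j\in J}2^{-dn_j}<\infty. \tag{8}$$
*Conversely, if a spread scheme satisfies Eq. (8), then for every process and almost every past,*
$$\int\|\eta_{n(\delta),\delta}[x]-\epsilon[x]\|_*\,d\pi_k(\delta)\to0 .$$
*In particular, such a scheme is universal.*

*Proof.* We first prove the converse. Take $E_x$ from Corollary 1. The integrand is bounded, so it suffices to show that $\pi_k(E_x)\to0$. For $\theta>0$, let $J=\{j:|E_x\cap I_j|>\theta\}$. Then $\sum_{j\in J}2^{-dn_j}\le w(E_x)/\theta<\infty$, and
$$\pi_k(E_x)\le\pi_k\Bigl(\bigcup_{j\in J}I_j\Bigr)+M\theta .$$
Let $k\to\infty$ and then $\theta\to0$.

Now suppose Eq. (8) fails for some $J$. Divide the octaves of $J$ into half-octaves $(2^{-(h+1)/2},2^{-h/2}]$, and sort these by $h$ modulo 10. One class $H_1,H_2,\dots$, listed in decreasing order, satisfies
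$$c:=\limsup_k\sum_i\pi_k(H_i)>0 .$$
Let $t_i=\max H_i$, and let $m_i$ be the depth used on $H_i$. Then $t_{i+1}\le t_i/32$ and $H_i\subseteq[\frac23t_i,t_i]$. Deleting finitely many $H_i$ leaves $c$ unchanged, so we may assume that $t_1\le1/64$ and $P<c/3$.

For the process of Theorem 2,
$$\limsup_k\int\bar\eta_k[x](g)\,d\overleftarrow\mu\ \ge\ \frac13\limsup_k\sum_i\pi_k(H_i)\,\overleftarrow\mu(G_i)=\frac c3\ >\ \int\epsilon[x](g)\,d\overleftarrow\mu .$$
Convergence in probability would force these bounded variables to converge in mean. So the scheme is not universal. ∎

**Corollary 2 (Integral test).** *Fix a depth rule.*

*(a) A universal averaging scheme exists if and only if*
$$\int_0^1 2^{-dn(\delta)}\,\frac{d\delta}{\delta}=\infty .$$
*In that case, $w$ restricted to $(2^{-k},1]$ and normalized is such a scheme, and it converges almost surely.*

*(b) The log-uniform scheme on $(2^{-k},1]$ is universal if and only if*
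$$d\,n(\delta)\le\log_2\log_2(1/\delta)+O(1)\qquad(\delta\to0).$$
*In that case it also converges almost surely.*

*Proof.* For (a), if the integral converges, then taking $J$ to be all indices violates Eq. (8). If it diverges, the stated scheme is spread. It gives the octaves of $J$ mass at most $\sum_{j\in J}2^{-dn_j}/w((2^{-k},1])$, which tends to zero.

For (b), the scheme is spread, and Eq. (8) says that every $J$ with $\sum_{j\in J}2^{-dn_j}<\infty$ has density zero. If $2^{dn_j}=O(j)$, then such a $J$ has $\sum_{j\in J}1/(j+1)<\infty$, and hence density zero. Otherwise, choose $j_q\to\infty$ with $j_q2^{-dn_{j_q}}\le2^{-q}$. By monotonicity of the depths, $J=\bigcup_q[j_q,2j_q)$ has total weight at most one. Its upper density is at least $1/2$. ∎

For example, when $dn_j=\log_2j+\log_2\log j+O(1)$, the weighted average succeeds and the log-uniform one fails. When $dn_j\ge\log_2j+2\log_2\log j$ for large $j$, every average fails.

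### B. Fixed-depth averages

Reference [6] assigns one width to each depth. The smallest repair of that prescription replaces the single width by a range.

**Corollary 3.** *Let $\pi_n$ be log-uniform on $L_n\ge1$ consecutive octaves whose largest width tends to zero. Then $\int\eta_{n,\delta}[x]\,d\pi_n(\delta)\to\epsilon[x]$ in probability for every stationary ergodic process on $[0,1]^d$ if and only if $\inf_nL_n2^{-dn}>0$.*

*Proof.* Suppose $b:=\min\{1,\inf_nL_n2^{-dn}\}>0$. Every set $B$ of widths satisfies
$$\pi_n(B)\le b^{-1}\min\{1,2^{-dn}|B|\}.$$
Use Eq. (7) with $f=\epsilon$, together with Proposition 2 at constant depth $n$. This gives
$$\limsup_n\int\pi_n\{\delta:\Omega_{n,\delta}(x)>3\lambda\}\,d\overleftarrow\mu\le(C/b+1)\|\nu\|/\lambda .$$
The right side can be made arbitrarily small. Since $\|\eta_{n,\delta}-\epsilon\|_*\le\Omega_{n,\delta}\le2$, convergence follows.

If the infimum is zero, choose a sequence of depths along which $\sum L_n2^{-dn}<1/30$. Choose it so sparse that the ranges lie below $1/64$ and at least five octaves apart. In each range, take the upper half of every fifth octave, starting with the first. These half-octaves carry $\pi_n$-mass at least $1/10$.

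Apply Theorem 2 to their upper endpoints, with $m_i$ the depth of the corresponding range. Along the chosen depths, the mean prediction of $g$ has lower limit at least $1/30$. The true mean is at most $P<1/30$. ∎

### C. Predictive states from samples

Let $Y_1,\dots,Y_L$ be a sample, and let $g$ be a continuous function of $\ell$ future values with $|g|\le1$. Define $\hat\eta_{n,\delta}[x](g)$ as the mean of $g(Y_{u+1},\dots,Y_{u+\ell})$ over the times $n\le u\le L-\ell$ at which the last $n$ sample values fall in $V_{n,\delta}(x)$. Set it to zero if there are no such times.

Take a depth rule as in Corollary 2(b), and put
$$\hat\epsilon_{k,L}[x](g):=\frac1{k\ln2}\int_{2^{-k}}^1\hat\eta_{n(\delta),\delta}[x](g)\,\frac{d\delta}{\delta}.$$

**Proposition 3.** *(a) For a stationary ergodic process, almost every sample path and almost every past satisfy*
$$\lim_{k\to\infty}\lim_{L\to\infty}\hat\epsilon_{k,L}[x](g)=\epsilon[x](g).$$

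*(b) Suppose also that the strong mixing coefficients are summable, and that $x\sim\overleftarrow\mu$ is independent of the sample. If $k=k(L)\to\infty$ with $k\log_2k\le\frac13\log_2L$, then $\hat\epsilon_{k,L}[x](g)\to\epsilon[x](g)$ in mean.*

*Proof.* By the ergodic theorem, the empirical laws of blocks of every length converge in distribution, almost surely. For $x$ in the support of $\overleftarrow\mu$, the window has positive measure, and its boundary is null for all but countably many $\delta$. So $\hat\eta_{n,\delta}[x](g)\to\eta_{n,\delta}[x](g)$ for almost every $\delta$. Bounded convergence and Corollary 2(b) prove (a).

For (b), write $\hat\eta=\hat A/\hat B$ and $\eta=A/B$. Here $\hat B$ is the empirical frequency of the window, $\hat A$ is that frequency weighted by $g$, and $A,B$ are their means. Since $|\hat A|\le\hat B$,
$$|\hat\eta-\eta|\le\bigl(|\hat A-A|+|\hat B-B|\bigr)/B,$$
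and this also holds when $\hat B=0$.

Variables bounded by one have covariance at most four times the mixing coefficient between them [20]. So $\hat A$ and $\hat B$ have variance $O((n+\ell)/L)$, uniformly in the window. Partitioning $[0,1]^{dn}$ into half-open cubes of side $\delta$ shows that $\int B^{-1}\,d\overleftarrow\mu(x)\le(2/\delta)^{dn}$.

For $\delta>2^{-k}$ we have $dn(\delta)\le\log_2k+O(1)$, so this last bound is at most $L^{1/3+o(1)}$. The mean sampling error is thus at most $L^{-1/6+o(1)}$, uniformly over the widths used. Corollary 2(b) removes the remaining error. ∎

## V. Examples

We now construct the processes of Theorem 2. Each emits a rare alarm. Just before an alarm, one digit in each of the preceding observations is moved from a corner of a cube to its center. A window of the matching width cannot separate these pasts from ordinary ones, and it gives them too much weight.

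### A. False-alarm processes

*Proof of Theorem 2.* Put $s_i=t_i/1.8$ and $p_i=2^{-dm_i}$, and let $\mathbf 1=(1,\dots,1)\in\mathbb R^d$. For each level $i\ge1$ and time $u\in\mathbb Z$, take a *trigger* $Z^i_u\sim\mathrm{Bernoulli}(p_i)$ and a uniform *sign* $\xi^i_u\in\{\pm1\}^d$. All of these variables are independent. Define the digits
$$a^i_u:=\begin{cases}4\cdot\mathbf 1&\text{if }Z^i_u=1,\\ \mathbf 0&\text{if }Z^i_u=0\text{ and }Z^i_v=1\text{ for some }u<v\le u+m_i,\\ \xi^i_u&\text{otherwise.}\end{cases}$$
Define the *alarm* $\Lambda_u:=\max_iZ^i_u$ and the observation
$$X_u:=\Bigl(\frac14+\frac{\Lambda_u}2\Bigr)\mathbf 1+\sum_{i\ge1}s_i\,a^i_u .$$

The series has norm below $1/8$, so $X_u\in[0,1]^d$. The process is a stationary coding of an i.i.d. sequence and is therefore mixing. Choose a continuous $g:[0,1]^d\to[0,1]$ that equals $0$ when the first coordinate is at most $3/8$ and $1$ when it is at least $5/8$. Then $g(X_1)=\Lambda_1$, whose mean is at most $P$. This proves claim 1.

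*Geometry of the windows.* Observations with different alarms are at least $1/4$ apart. Distinct digits are between $1$ and $5$ apart. If two observations $y,y'$ have the same alarm and the same digits at all levels $l<i$, then
$$\Bigl|\,\|y-y'\|_\infty-s_i\|a^i-a'^i\|_\infty\Bigr|\le\tfrac5{31}s_i . \tag{9}$$
In particular, an observation determines its alarm and all its digits. Equation (9) has two further consequences.

- For $\delta\in[1.2s_i,1.8s_i]=[\frac23t_i,t_i]$, we have $\|y-y'\|_\infty<\delta$ exactly when the alarms agree, the digits at levels $l<i$ agree, and $\|a^i-a'^i\|_\infty\le1$.
- For $\delta\in[5.4s_{i+1},0.6s_i]=[3t_{i+1},t_i/3]$, we have $\|y-y'\|_\infty<\delta$ exactly when the alarms agree and the digits at levels $l\le i$ agree.

By the second statement, the windows in claim 3 are almost surely the cells of nested finite partitions that generate the past. Martingale convergence proves claim 3.

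*The false alarm.* Write $m=m_i$ and $p=p_i$. Let $G_i$ be the set of realized pasts in the support of $\overleftarrow\mu$ whose level-$i$ digits at times $-m<u\le0$ are all signs. This can fail only if a level-$i$ trigger occurs at a time in $(-m,m]$. Hence $\overleftarrow\mu(G_i)\ge1-2mp$.

Fix $x\in G_i$, and denote these signs by $b_u$. Let $n\ge m$ and $\delta\in[\frac23t_i,t_i]$. The only digits within distance $1$ of $b_u$ are $b_u$ and $\mathbf 0$.

Let $\tau$ be the first time $v\ge1$ with $Z^i_v=1$. When no level-$i$ trigger occurs in $(-m,0]$, the digit at a time $u\in(-m,0]$ is $\mathbf 0$ exactly when $u\ge\tau-m$. The event that the past lies in $V_{n,\delta}(x)$ is therefore $\mathcal A\cap\mathcal C$, where
$$\mathcal C:=\{\xi^i_u=b_u\text{ for all }u\in(-m,0]\text{ with }u<\tau-m\}.$$
The event $\mathcal A$ collects the remaining requirements: those on the past alarms, on the levels $l<i$, on the level-$i$ digits at times $u\le-m$, and the absence of level-$i$ triggers in $(-m,0]$.

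The event $\mathcal A$ involves neither $(Z^i_v)_{v\ge1}$ nor $(\xi^i_u)_{-m<u\le0}$. So it is independent of the pair $(\tau,\mathcal C)$. Given $\tau$, the event $\mathcal C$ prescribes $\min\{\tau-1,m\}$ signs. Thus $\Pr(\mathcal C,\tau=1)=p$, while
$$\Pr(\mathcal C)\le\sum_{v=1}^{m}p\,2^{-d(v-1)}+2^{-dm}\le3p .$$
Since $\tau=1$ implies $\Lambda_1=1$, we conclude that
$$\eta_{n,\delta}[x](g)\ge\Pr(\tau=1\mid\mathcal C)\ge\tfrac13 .$$
This proves claim 2. ∎

### B. Fixed schedules

**Corollary 4.** *Let $n'_k\to\infty$ and $\delta_k\to0$ be any schedule of depths and positive widths, and let $0<\theta<1/3$. There are a stationary mixing process and a continuous function $g$ of the next observation such that, on a set of pasts of probability at least $1-\theta$,*
$$\liminf_k\eta_{n'_k,\delta_k}[x](g)\le\theta<\tfrac13\le\limsup_k\eta_{n'_k,\delta_k}[x](g).$$

*Proof.* Pass to a subsequence along which the depths increase, the widths start below $1/64$ and fall by a factor of at least $6$ at each step, and $\sum n'_k2^{-dn'_k}\le\theta^2$. Use its odd-numbered terms as the pairs $(m_i,t_i)$ in Theorem 2.

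By the Borel–Cantelli lemma, almost every past lies in all but finitely many $G_i$. Claim 2 then gives the bound on the upper limit. Along the even-numbered terms, claim 3 gives convergence to $\epsilon[x](g)$. By claim 1 and Markov's inequality, that value is at most $\theta$ with probability at least $1-\theta$. ∎

On this process, $g$ agrees almost surely with the indicator of an open set. Corollary 4 thus contradicts Theorem 2 and Corollary 1 of Ref. [6], in the numbering of the September 2021 version. The gap lies in the last step of the proof given there. A width threshold $\Delta(X,n,\epsilon)$ is found separately for each depth $n$, and the threshold for one depth is then used at all larger depths. The iterated limit, first $\delta\to0$ and then $n\to\infty$, is unaffected.

### C. Optimality of the weight

**Corollary 5.** *Fix a depth rule and numbers $c_j\ge0$. Suppose Corollary 1 holds for all stationary mixing processes on $[0,1]^d$ with $w$ replaced by $w'(A)=\sum_jc_j|A\cap I_j|$. Then there is a constant $K$ such that*
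$$\sum_{j:\ c_j>K2^{-dn_j}}c_j<\infty .$$
*That is, $w'$ is at most a multiple of $w$ plus a finite measure.*

*Proof.* Suppose no such $K$ exists. For $q=1,2,\dots$ in turn, collect unused indices with $c_j>2^q2^{-dn_j}$ and $2^{-dn_j}\le2^{-q}$, stopping as soon as their $c_j$ sum to at least one. Their weights $2^{-dn_j}$ sum to at most $2\cdot2^{-q}$. This produces a set $J$ with $\sum_J2^{-dn_j}<\infty$ and $\sum_Jc_j=\infty$.

Keep one residue class modulo 5 on which the second sum diverges, and list it as $j_1<j_2<\cdots$. After deleting finitely many terms, Theorem 2 applies with $t_i=2^{-j_i}$, $m_i=n_{j_i}$ and $P<1/4$. The set $A=\{x:\epsilon[x](g)\le1/4\}$ then has positive probability.

For $x\in A\cap G_i$, the prediction of $g$ is wrong by at least $1/12$ on $[\frac23t_i,t_i]$, which is more than half of $I_{j_i}$. The hypothesis therefore forces $\sum_ic_{j_i}\mathbb 1_{G_i}(x)<\infty$ almost everywhere on $A$. This sum is bounded on some subset $A'$ of positive probability. Integrating gives $\sum_ic_{j_i}\overleftarrow\mu(A'\cap G_i)<\infty$, which is impossible because $\overleftarrow\mu(G_i)\to1$. ∎

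## VI. Concluding Remarks

Centered windows do determine the predictive states of every process, although no single schedule of depths and widths recovers them all. The bad widths have finite measure under $2^{-dn(\delta)}\,d\delta/\delta$, and no essentially larger weight has this property. In practical terms, a window in $N$ real coordinates must be averaged over on the order of $2^N$ octaves to be reliable for all processes. Nested partitions need no such averaging, so this is the cost of centering the window on the observed past.

Two limitations remain. First, the converse in Theorem 3 requires the scheme to be spread within octaves. We do not know whether the same threshold holds for schemes supported on the dyadic widths alone. Second, for general ergodic processes Proposition 3 takes the sample limit before the window limit; our joint limit requires mixing.

The base $2$ in the weight comes from the number of orthants, and so it is tied to the maximum norm. Finding the corresponding weights for Euclidean and Gaussian windows would bring the same analysis to the kernel methods used in practice.
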